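\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\uh}{{\upharpoonright}}

\title{Bases for Kolmogorov--Loveland randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
A set is a base for a randomness notion if it can be computed from a
sequence that is random relative to it. The bases for Martin-L\"of
randomness are the \(K\)-trivial sets, which form a countable class.
We prove that almost every set is a base for Kolmogorov--Loveland
randomness, and that a computably enumerable or Martin-L\"of random set
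is a base exactly when it does not compute the halting problem. These
results come from a coding theorem. Suppose that an oracle cannot list,
for infinitely many lengths, a fixed positive fraction of all strings
while avoiding the compressible ones. Then every set is computable,
without the oracle, from a sequence that is Kolmogorov--Loveland random
relative to it. We obtain the sequence by restricting the number of ones
in each of infinitely many intervals to a range of residues. A few unread
bits are unlikely to affect such a restriction, and many unread bits
conceal it. The main step finds intervals with short descriptions on
which each strategy is, with high probability, always in the same one of
these two situations.
\end{abstract}

\section{Introduction}

A random sequence can carry any prescribed information. By the theorem of
Ku\v{c}era~\cite{Kucera85} and G\'acs~\cite{Gacs}, every set of natural
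numbers is computable from a Martin-L\"of random sequence. It is much
harder for the sequence to look random to an observer who already has the
information. A set \(A\) is a \emph{base} for a randomness notion if it is
computable from a sequence that is random relative to \(A\).
Ku\v{c}era~\cite{Kucera93} found noncomputable bases for Martin-L\"of
randomness, and Hirschfeldt, Nies and Stephan~\cite{HNS} proved that these
bases are exactly the \(K\)-trivial sets. This countable class also
consists of the sets that are \emph{low} for Martin-L\"of randomness,
meaning that every random sequence remains random relative to
them~\cite{Nies}.

Kolmogorov--Loveland randomness is defined by a game~\cite{MSU,MMNRS}.
A gambler uncovers the bits of a sequence one at a time, in an order that
may depend on what has been seen, and can place a fair bet on each bit
before uncovering it. The sequence is random if no computable gambler
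makes unbounded gains. Liu and Meng~\cite{LM} recently proved that this
notion is strictly weaker than Martin-L\"of randomness.
Kjos-Hanssen~\cite{KH} then showed that only the computable sets are low
for it.

Lowness and bases are companion problems for any notion weaker than
Martin-L\"of randomness (see~\cite[Section~5.1]{MillerNies}). Every
\(K\)-trivial set is a base for Kolmogorov--Loveland randomness, and to
our knowledge no other base was known. Does the characterization of
Hirschfeldt, Nies and Stephan survive, or can a sequence encode a
complicated set in a way that no gambler who knows the set can exploit?

The closest earlier results concern weaker notions. Franklin, Stephan and
Yu~\cite{FSY} proved that the bases for Schnorr randomness are the sets
that do not compute the halting problem \(\emptyset'\). For computable
randomness, where the gambler reads from left to right, Hirschfeldt, Nies
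and Stephan~\cite{HNS} showed that no set of PA degree is a base. They
also showed that a \(\Delta^0_2\) set is a base if it computes no
diagonally noncomputable (DNC) function. A gambler who chooses the order
has a further line of attack, since later bits may reveal where earlier
information was stored. The construction of~\cite{LM} defeats such
gamblers, but relativizing it to \(A\) gives constraints that are found
with the help of \(A\). A procedure that is trying to recover \(A\)
does not have that help.

Our theorem needs only one weak hypothesis on the oracle. Let \(C\) be
plain Kolmogorov complexity, and let \(h\) be an \emph{order}, that is,
a computable, nondecreasing and unbounded function on the natural
numbers. A string \(y\) is \emph{\(h\)-compressible} if
\(C(y)<|y|-h(|y|)\), and \emph{\(h\)-complex} otherwise. A \emph{dense
family of \(h\)-complex strings} is a sequence of sets
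\(L_k\subseteq\{0,1\}^{\ell_k}\) of \(h\)-complex strings, each given as
a finite list, such that \(\ell_1<\ell_2<\cdots\) and
\(\inf_k 2^{-\ell_k}|L_k|>0\).

\begin{theorem}
\label{thm:main}
Suppose that, for some order \(h\), the set \(A\) computes no dense family
of \(h\)-complex strings. Then for every set \(Y\) there is a probability
measure \(\rho\) on infinite binary sequences such that, for
\(\rho\)-almost every \(X\),
\[
 Y\le_T X
 \qquad\text{and}\qquad
 X\text{ is Kolmogorov--Loveland random relative to }A.
\]
In particular, \(A\) is a base for Kolmogorov--Loveland randomness.
\end{theorem}

\begin{corollary}
\label{cor:bases}
The following hold for Kolmogorov--Loveland randomness.
\begin{enumerate}
\item[(a)] Every set that computes no DNC function is a base.
\item[(b)] A computably enumerable set is a base if and only if it does
not compute \(\emptyset'\).
\item[(c)] A Martin-L\"of random set is a base if and only if it does not
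compute \(\emptyset'\).
\item[(d)] The class of bases has measure one and is comeager.
\end{enumerate}
\end{corollary}

Thus the class of bases, which is countable for Martin-L\"of randomness,
becomes large in both measure and category. The corollary holds for
computable randomness as well. There it removes the \(\Delta^0_2\)
hypothesis from the result of~\cite{HNS}, and part~(c) supplies bases that
do compute DNC functions. We do not characterize all bases. The sets left
undecided are those that are not of PA degree but compute a dense family
for every order.

To see how the information is stored, count the ones in a very long
interval and prescribe the digit of this count in the hundred-thousands
place. A gambler who has left \(10^{14}\) bits of the interval unread
has learned almost nothing about the digit. A gambler who has left ten
bits unread almost certainly knows it, but the digit then says nothing
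about those ten bits. Profit is possible only on the way from the first
situation to the second. Which situation holds depends on the number of
unread bits and not on their positions. We can therefore describe a
constraint by two endpoints, a scale and a digit, without referring to the
positions that an \(A\)-computable gambler prefers.
Section~\ref{sec:constraints} shows that the scales we use can be
recovered from the sequence, and we let the scales encode \(Y\).

Petrovi\'c~\cite{Petrovic} used congruence conditions against
non-monotonic strategies. From Liu and Meng~\cite{LM} we take the plan of
constraining disjoint blocks in stages, with a finite horizon for each
block and one partition of each strategy's runs that serves all stages.
We also use their device of stopping a run just before it first obtains
information about any of the remaining blocks. The new step is
Lemma~\ref{lem:intervals} of Section~\ref{sec:preparing}. For every
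\(A\not\ge_T\emptyset'\) it provides such a partition together with
intervals that have short descriptions \emph{without} the oracle.

Section~\ref{sec:construction} chooses the digits by keeping a weighted
sum of the gamblers' capitals bounded, as in the martingale proof of the
Ku\v{c}era--G\'acs theorem~\cite{MerkleMihailovic}. The oracle can list the
acceptable digits, and at a given stage they form at least a fixed
fraction of all digits, however large the scale. By hypothesis one of the
lists contains a compressible digit, which a decoder can recognize.
Section~\ref{sec:capital} proves that the resulting measure defeats every
\(A\)-computable strategy.

\section{Preliminaries}
\label{sec:preliminaries}

We identify subsets of \(\N=\{0,1,\ldots\}\) with elements of \(2^\N\),
and write \(X\uh t\) for the first \(t\) bits of \(X\). The set of
sequences that begin with a string \(v\) is \([v]\), and \(\lambda\)
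denotes fair-coin measure. By Solovay's characterization, a sequence is
Martin-L\"of random if and only if it lies in only finitely many members
of each uniformly effectively open sequence of sets with summable
measures. A total function \(f\) is DNC if \(f(x)\ne\varphi_x(x)\)
whenever the \(x\)th partial computable function \(\varphi_x\) is defined
at \(x\). We refer to~\cite{DH} for background.

Complexity is always unrelativized, and numbers are identified with
strings when we speak of their complexity. The relation \(C(y)<k\) is
computably enumerable (c.e.) and holds for fewer than \(2^k\) strings
\(y\). If \(\varphi\) is partial computable and \(\varphi(x)\) is defined,
then \(C(\varphi(x))\le\log_2(x+1)+O(1)\).

A \emph{strategy} is a pair \((\pi,d)\) of total functions on binary
strings. We call such a string, or an infinite sequence, a
\emph{transcript} when it records the answers received by a strategy.
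The \emph{scan rule} \(\pi\) names the position \(\pi(v)\in\N\) to be
queried after the answers \(v\), and satisfies \(\pi(v)\ne\pi(u)\) for all
proper prefixes \(u\) of \(v\). The \emph{capital} \(d\) is nonnegative,
equals \(1\) on the empty string, and satisfies \(d(v0)+d(v1)=2d(v)\).
An input \(X\) determines the infinite transcript \(Z\) with
\(Z(t)=X(\pi(Z\uh t))\). The strategy \emph{succeeds} on \(X\) if
\(\sup_t d(Z\uh t)=\infty\). The sequence \(X\) is
\emph{Kolmogorov--Loveland random relative to \(A\)} if no
\(A\)-computable strategy succeeds on it. Totality is required only with
the oracle \(A\). Partial strategies give the same notion, by an argument
of Merkle that relativizes~\cite{Merkle,MMNRS}.

Let \(I_\pi(v)\) be the set of inputs whose transcript begins with \(v\).
It is defined by fixing \(|v|\) bits, so \(\lambda(I_\pi(v))=2^{-|v|}\).
Fair-coin inputs therefore give fair-coin transcripts. To keep the two
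spaces apart we write \(\kappa\) for fair-coin measure on transcripts.
The capital defines another probability measure \(\nu\) on transcripts by
\(\nu([v])=2^{-|v|}d(v)\).

Call an \(A\)-computable strategy \emph{regular} if its capital takes
rational values that \(A\) computes exactly, and tends to infinity along
every transcript on which it is unbounded. It suffices to defeat regular
strategies. Indeed, \(d\) can first be replaced by an exactly computable
rational capital that is unbounded on the same
transcripts~\cite[Section~7.1]{DH}. Let \(d^{(k)}\) follow this capital
until it first reaches at least \(2^k\), and stay constant afterwards.
Then \(\sum_{k\ge1}2^{-k}d^{(k)}\) is exactly computable and rational,
since only finitely many terms have stopped at any given string. It is
bounded where \(d\) is bounded. Where \(d\) is unbounded, every term is
eventually at least \(1\), so the sum tends to infinity.

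\section{Congruence constraints and decoding}
\label{sec:constraints}

Fix an order \(h\). We define computable parameters for each \emph{level}
\(e\ge1\), starting from \(b_0=1\). Put \(K_e=\sum_{1\le a<e}(n_a+1)\), and
let \(n_e\) be the least integer with
\begin{equation}
 n_e\ge K_e+3,\qquad h(n_e)\ge K_e+3e+3 .
 \label{eq:lengths}
\end{equation}
Put \(w_e=2^{n_e+2}b_{e-1}\) and \(q_e=2^{n_e}w_e\). Let \(b_e\) be the
least integer greater than \(b_{e-1}\) such that a sum of \(b_e\)
independent fair bits takes each residue modulo \(q_e\) with probability
between \((1-2^{-n_e})/q_e\) and \((1+2^{-n_e})/q_e\). It exists because
the partial sums form an irreducible aperiodic random walk on
\(\mathbb Z/q_e\mathbb Z\). The lengths \(n_e\) are strictly increasing,
\(n_e\ge e+2\), and \(b_e>e\). In particular
\(\sum_e2^{-n_e}\le1/4\), so
\begin{equation}
 \prod_{e\ge1}\frac{1+2^{-n_e}}{1-2^{-n_e}}\le\tfrac43\exp(\tfrac14)<2 .
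 \label{eq:product}
\end{equation}

A \emph{constraint} is a triple \((e,G,y)\), where the \emph{block} \(G\)
is a finite interval of at least \(b_e\) positions and the \emph{digit}
\(y\) is a string of length \(n_e\). Reading \(y\) as an integer below
\(2^{n_e}\), define
\[
 E(e,G,y)=\Bigl\{X:\ yw_e\le
   \Bigl(\sum_{a\in G}X(a)\Bigr)\bmod q_e<(y+1)w_e\Bigr\}.
\]
For fixed \(e\) and \(G\), these \(2^{n_e}\) sets partition \(2^\N\). A
member of \(E(e,G,y)\) is \emph{stable} for the constraint if it stays in
this set whenever at most \(b_{e-1}\) of its bits are changed.

\begin{lemma}
\label{lem:threshold}
Let \((e,G,y)\) be a constraint, and write \(E=E(e,G,y)\) and \(n=n_e\).
\begin{enumerate}
\item[(a)] If some bits are fixed, at least \(b_e\) positions of \(G\) are
left free, and the free bits are independent and fair, then the
probability of \(E\) lies between \((1-2^{-n})2^{-n}\) and
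\((1+2^{-n})2^{-n}\). In particular, \(\lambda(E)\) lies in this range.
\item[(b)] Under \(\lambda\) conditioned on \(E\), the probability of not
being stable is at most \(2^{-n}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on all bits of \(G\) except \(b_e\) free ones. By the choice of
\(b_e\), each residue of the sum has probability within a factor
\(1\pm2^{-n}\) of \(1/q_e\), and this persists after averaging. The event
\(E\) consists of \(w_e=2^{-n}q_e\) residues, which gives~(a).

Changing at most \(b_{e-1}\) bits moves the sum by at most \(b_{e-1}\).
An unstable member of \(E\) must therefore have one of the first or last
\(b_{e-1}\) permitted residues. The conditional probability of this is at
most
\[
 \frac{2b_{e-1}}{w_e}\cdot\frac{1+2^{-n}}{1-2^{-n}}
 \le\frac{4b_{e-1}}{w_e}=2^{-n}.\qedhere
\]
\end{proof}

\paragraph{Product measures and hidden blocks.}
Let \((e_j,G_j,y_j)_{j\ge1}\) be constraints with strictly increasing
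levels and pairwise disjoint blocks, and put \(E_j=E(e_j,G_j,y_j)\).
Their \emph{product measure} \(\rho\) is uniform on the assignments to
\(G_j\) that satisfy the \(j\)th constraint, and is fair at each position
outside the blocks. The blocks and the outside positions are all
independent. Put
\[
 \Lambda_j=\prod_{k<j}\lambda(E_k)^{-1}.
\]

Fix a scan rule \(\pi\) and a finite transcript \(v\). Applying Bayes'
rule separately in each block gives
\[
 \rho(I_\pi(v))=2^{-|v|}\prod_{k\ge1}
   \frac{\lambda(E_k\mid I_\pi(v))}{\lambda(E_k)},
\]
where every block that has not been queried contributes the factor \(1\).
Say that block \(k\) is \emph{hidden} at \(v\) if at least \(b_{e_k}\) of
its positions are unread, and \emph{exposed} otherwise. Every block starts
out hidden, and an exposed block stays exposed. The factors with \(k<j\)
have product at most \(\Lambda_j\). Lemma~\ref{lem:threshold}(a) and
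\eqref{eq:product} control the factors of hidden blocks, so
\begin{equation}
 \rho(I_\pi(v))\le2\Lambda_j\,2^{-|v|}
 \qquad\text{if all blocks }k\ge j\text{ are hidden at }v.
 \label{eq:hidden}
\end{equation}

\paragraph{Recovering the levels.}
Call a constraint \((e,[z,T),y)\) \emph{admissible} if \(z\le e\),
\(C(T)\le e\), and \(y\) is \(h\)-compressible. Let \(U_e\) be the union
of the events \(E(e,G,y)\) over the admissible constraints of level \(e\).
Admissibility is c.e., so the sets \(U_e\) are uniformly effectively open,
with no oracle. The number of admissible constraints of level \(e\) is at
most
\begin{equation}
 2^e\cdot2^{e+1}\cdot2^{n_e-h(n_e)}\le 2^{n_e-K_e-e-2},
 \label{eq:count}
\end{equation}
by \eqref{eq:lengths}. In particular \(\lambda(U_e)\le2^{-e}\). The same
bound holds under \(\rho\) at each level that we do not use.

\begin{lemma}
\label{lem:decode}
Let \(\rho\) be the product measure of admissible constraints with levels
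\(e_1<e_2<\cdots\) and disjoint blocks. For \(\rho\)-almost every \(X\),
the set \(\{e:X\in U_e\}\) consists of all the \(e_j\) and finitely many
other numbers.
\end{lemma}

\begin{proof}
Almost every \(X\) lies in each \(E_j\), and \(E_j\subseteq U_{e_j}\).
Fix a level \(e\) different from all \(e_j\). Let \(\rho'\) be the product
measure of the constraints with \(e_j>e\). We obtain \(\rho\) from
\(\rho'\) by conditioning on the finitely many \(E_j\) with \(e_j<e\).
These events are independent under \(\rho'\), with probabilities at least
\(2^{-n_{e_j}-1}\). Hence \(\rho\le2^{K_e}\rho'\).

Let \(E=E(e,G,y)\) be any constraint event of level \(e\), and fix a set
\(P\subseteq G\) of \(b_e\) positions. Let \(Q\) be the set of \(X\) such
that every modification of \(X\) on \(P\) satisfies all the constraints
with \(e_j>e\). For these constraints \(|P|\le b_{e_j-1}\), so a sequence
that is stable for all of them lies in \(Q\). By
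Lemma~\ref{lem:threshold}(b),
\[
 1-\rho'(Q)\le\sum_{a>e}2^{-n_a}\le2^{-n_e}.
\]
Under \(\rho'\), given the bits outside \(P\), the assignment on \(P\) is
uniform among those that satisfy the constraints. The event \(Q\) depends
only on the bits outside \(P\), and on \(Q\) every assignment qualifies.
Lemma~\ref{lem:threshold}(a) thus gives \(\rho'(E\cap Q)\le2^{1-n_e}\).
It follows that \(\rho(E)\le2^{K_e+2-n_e}\), and \eqref{eq:count} yields
\(\rho(U_e)\le2^{-e}\). The Borel--Cantelli lemma finishes the proof.
\end{proof}

Fix a computable list \(\sigma_1,\sigma_2,\ldots\) in which every binary
string occurs infinitely often. We will arrange that
\(\sigma_{e_j}=Y\uh j\) for all \(j\). A sequence \(X\) as in
Lemma~\ref{lem:decode} then computes \(Y\). To find \(Y(x)\), it searches
for a level \(e\) beyond the finitely many exceptions such that
\(X\in U_e\) and \(|\sigma_e|>x\), and returns \(\sigma_e(x)\).

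\section{Preparing the stages}
\label{sec:preparing}

An admissible constraint needs a simple endpoint and a compressible digit.
Section~\ref{sec:intervals} finds simple endpoints that suit a given list
of \(A\)-computable scan rules. The hypothesis of Theorem~\ref{thm:main}
will provide the digits, and Section~\ref{sec:oracles} verifies this
hypothesis for the oracles in Corollary~\ref{cor:bases}.

\subsection{Intervals with short descriptions}
\label{sec:intervals}

Let \((\pi_i)_{i\ge1}\) be a list, not necessarily effective, of
\(A\)-computable scan rules. A \emph{run} is a pair \((i,Z)\) consisting
of an index and an infinite transcript. Define a probability measure on
runs by \(\mu(\{i\}\times F)=2^{-i}\kappa(F)\). Let \(R_V(m,T)\) be the
set of runs \((i,Z)\) in which \(\pi_i\), given the answers \(Z\), leaves
at most \(m\) positions below \(T\) unread after \(V\) queries. These sets
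increase with \(V\), and we write \(R(m,T)\) for their union. Directly
from the definition,
\begin{equation}
 R(m,T)\subseteq R(m',T')\qquad\text{if }m\le m'\text{ and }T\ge T'.
 \label{eq:monotone}
\end{equation}

The next lemma divides the runs into two parts. Up to a small error, runs
in one part leave at most \(m\) positions below \(T\) unread, and runs in
the other leave far more. The first step of its proof is a
measure-theoretic counterpart of Dekker's theorem that the intersection of
two hypersimple sets is hypersimple~\cite{Dekker}.

\begin{lemma}
\label{lem:intervals}
Suppose that \(A\not\ge_T\emptyset'\). There is a Borel set \(H\) of runs
with the following property. For every \(\delta>0\) and every computable
\(f\) with \(f(m)\ge m\), the oracle \(A\) can enumerate triples
\((m,T,V)\), with arbitrarily large \(m\), each of which satisfies
\(C(T)\le m\), \(T\ge f(m)\), and
\[
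 \mu\bigl(H\setminus R_V(m,T)\bigr)<\delta,
 \qquad
 \mu\bigl(R(f(m),T)\setminus H\bigr)<\delta .
\]
\end{lemma}

\begin{proof}
We begin with a search procedure. For any reals \(\alpha<\beta\), there is
an \(A\)-computable procedure that takes two pairs \((m,T)\) and
\((m',T')\), halts if \(\mu(R(m,T)\cup R(m',T'))>\beta\), and whenever it
halts returns \(V\) with \(\mu(R_V(m,T)\cup R_V(m',T'))>\alpha\). To
obtain it, fix a rational \(\gamma\in(\alpha,\beta)\) and an integer \(D\)
with \(2^{-D}<\beta-\gamma\). The runs with \(i\le D\) in
\(R_V(m,T)\cup R_V(m',T')\) have a rational measure that \(A\) computes
from programs for the first \(D\) rules. Search for a \(V\) at which this
measure exceeds \(\gamma\).

Define
\[
 p=\inf_{g}\ \limsup_{m\to\infty}\mu\bigl(R(m,g(m))\bigr),
\]
where \(g\) ranges over the total \(A\)-computable functions on \(\N\).
We claim that for each \(\eta>0\) there are such a function \(g\) and a
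number \(c\) for which
\begin{equation}
 \mu\bigl(R(m,g(m))\cup R(m',g(m'))\bigr)\le p+4\eta
 \qquad\text{for all }m,m'\ge c.
 \label{eq:union}
\end{equation}
Choose \(g\) and \(c_0\) with \(\mu(R(m,g(m)))<p+\eta\) for all
\(m\ge c_0\), and suppose that \eqref{eq:union} fails for every \(c\).
Given \(x\), the search procedure then lets \(A\) find
\(m,m'\ge\max(x,c_0)\) for which the union in \eqref{eq:union} has measure
greater than \(p+3\eta\). Set \(g'(x)=\max(g(m),g(m'))\). By
\eqref{eq:monotone}, the set \(R(x,g'(x))\) lies in both members of the
union, so
\[
 \mu\bigl(R(x,g'(x))\bigr)<2(p+\eta)-(p+3\eta)=p-\eta .
\]
This holds for all \(x\), and \(g'\) is total and \(A\)-computable. That
contradicts the definition of \(p\) and proves the claim.

Apply the claim with \(\eta_k=2^{-k}\) to obtain \(g_k\) and \(c_k\) for
\(k\ge1\). Increasing them preserves \eqref{eq:union}, so we may assume
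that they are nondecreasing in \(k\) and that \(g_k(m)\ge m\). Call a pair
\((m,T)\) \emph{\(k\)-long} if \(m\ge c_k\) and \(T\ge g_k(m)\). An
\(l\)-long pair is \(k\)-long for every \(k\le l\). By
\eqref{eq:monotone} and \eqref{eq:union}, the sets \(R(m,T)\) of two
\(k\)-long pairs have a union of measure at most \(p+4\eta_k\).

The definition of \(p\), applied to \(g_k\), gives a \(k\)-long pair whose
set \(R^{(k)}\) has measure greater than \(p-\eta_k\). For \(l\ge k\),
\[
 \mu\bigl(R^{(k)}\mathbin{\triangle}R^{(l)}\bigr)
 =2\mu\bigl(R^{(k)}\cup R^{(l)}\bigr)-\mu(R^{(k)})-\mu(R^{(l)})
 <10\eta_k .
\]
The indicators of these sets therefore converge in \(L^1(\mu)\) to the
indicator of a Borel set \(H\). Passing to the limit gives
\begin{equation}
 \mu(H)\ge p,\qquad
 \mu\bigl(R(m,T)\cup H\bigr)\le p+4\eta_k
 \quad\text{for every \(k\)-long }(m,T).
 \label{eq:limit}
\end{equation}

Now fix \(\delta\) and \(f\), and take \(k\) with \(6\eta_k<\delta\). For
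infinitely many \(m\) there is a \(T\ge g_k(f(m))\) with \(C(T)\le m\).
Otherwise \(g_k(f(m))\) would bound the halting time of \(\varphi_m(m)\)
for all large \(m\) at which it halts, since that time has complexity at
most \(\log_2(m+1)+O(1)\). This would give \(A\ge_T\emptyset'\). As the
relation \(C(T)\le m\) is c.e., \(A\) can compute for each \(x\) a pair
\((m_x,T_x)\) with
\[
 m_x\ge\max(x,c_k),\qquad C(T_x)\le m_x,\qquad T_x\ge g_k(f(m_x)).
\]
The function \(x\mapsto T_x\) takes part in the infimum defining \(p\).
Hence, for infinitely many \(x\),
\[
 \mu\bigl(R(m_x,T_x)\bigr)\ge\mu\bigl(R(x,T_x)\bigr)>p-\eta_k .
\]
Run the search procedure for all \(x\) in parallel, with both pairs equal
to \((m_x,T_x)\). For infinitely many \(x\) it produces a triple
\((m,T,V)=(m_x,T_x,V)\) with \(\mu(R_V(m,T))>p-2\eta_k\). These are the
triples we enumerate.

For each of them, \(T\ge f(m)\) and the pair \((f(m),T)\) is \(k\)-long.
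By \eqref{eq:limit}, the set \(R(f(m),T)\cup H\) has measure at most
\(p+4\eta_k\). Removing its subset \(R_V(m,T)\) leaves measure less than
\(6\eta_k\), and removing its subset \(H\) leaves measure at most
\(4\eta_k\). This gives both required bounds.
\end{proof}

\subsection{Oracles without dense families}
\label{sec:oracles}

The first part of the following lemma is the easy direction of the link
between complexity and DNC functions found by Kjos-Hanssen, Merkle and
Stephan~\cite{KMS}. The second adapts an argument of Bienvenu and
Porter~\cite{BP} about long lists of complex strings to lists that are
defined only at infinitely many lengths. Its last step is the argument of
Franklin and Ng~\cite{FranklinNg} for difference tests.

\begin{lemma}
\label{lem:oracles}
Let \(h(n)=\lfloor n/2\rfloor\), and suppose that \(A\) computes a dense
family of \(h\)-complex strings. Then \(A\) computes a DNC function. If
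\(A\) is also Martin-L\"of random, then \(A\ge_T\emptyset'\).
\end{lemma}

\begin{proof}
Let \(f(x)\) be the first string of length at least \(2x\) listed in the
family. Then \(C(f(x))\ge x\), so \(f(x)=\varphi_x(x)\) for only finitely
many \(x\). A finite modification of \(f\) is DNC.

For the second statement, fix a rational \(\varepsilon>0\) below the
densities of all sets in the family. For an arbitrary oracle \(B\), run
the algorithm for the family with oracle \(B\). Let \(\Gamma^B(n)\) be the
first set it produces that is contained in \(\{0,1\}^n\) and has at least
\(\varepsilon2^n\) elements, if there is one. The sets
\(O_n=\{B:\Gamma^B(n)\text{ is defined}\}\) are uniformly effectively
open, and \(A\) belongs to infinitely many of them. The class \(\mathcal P\)
of all \(B\) such that no \(\Gamma^B(n)\) contains an \(h\)-compressible
string is effectively closed and contains \(A\).

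For each \(n\) we effectively pick strings of length \(n\). Wait for a
clopen set of oracles, of measure greater than \(2^{-n/4}\), on which
\(\Gamma^B(n)\) is defined and contains no string picked so far. By
averaging, some string belongs to \(\Gamma^B(n)\) for at least a fraction
\(\varepsilon\) of these oracles. Pick the first such string and repeat.
The sets of oracles served by different picks are disjoint, so there are
at most \(2^{n/4}/\varepsilon\) picks. A picked string is determined by
\(n\) and its place among the picks, and so has complexity at most
\(n/4+O(\log n)\). It is therefore \(h\)-compressible once \(n\ge n_*\),
for a suitable constant \(n_*\). The last wait never ends, whence
\(\lambda(\mathcal P\cap O_n)\le2^{-n/4}\) for \(n\ge n_*\). Let \(W_m\)
be the union of the \(O_n\) with \(n\ge n_*+4m+12\). Then
\[
 A\in\mathcal P\cap W_m,\qquad\lambda(\mathcal P\cap W_m)\le2^{-m}
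 \qquad\text{for all }m.
\]

Take computable clopen approximations \(\mathcal P_t\) decreasing to
\(\mathcal P\) and \(W_{m,s}\) increasing to \(W_m\). When \(m\) enters
\(\emptyset'\) at stage \(s\), find \(t\) with
\(\lambda(\mathcal P_t\cap W_{m,s})<2^{1-m}\) and enumerate this set. The
measures are summable, so a Martin-L\"of random \(A\) lies in only
finitely many of the enumerated sets. For all but finitely many
\(m\in\emptyset'\), the number \(m\) thus enters \(\emptyset'\) before
\(A\) enters \(W_m\). Since \(A\) computes the stage at which it enters
\(W_m\), it computes \(\emptyset'\).
\end{proof}

\section{Choosing the congruence constraints}
\label{sec:construction}

Let \(A\), \(h\) and \(Y\) be as in Theorem~\ref{thm:main}. The halting
problem can list the \(h\)-complex strings of each length, and at all
large lengths they make up at least half of the strings. Hence
\(A\not\ge_T\emptyset'\). Fix a list \((\pi_i,d_i)_{i\ge1}\) in which
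every regular \(A\)-computable strategy occurs infinitely often, and let
\(\nu_i\) be the measure defined by \(d_i\). Take \(H\) from
Lemma~\ref{lem:intervals}, and put \(H_i=\{Z:(i,Z)\in H\}\).

Stage \(j\) produces an admissible constraint \((e_j,G_j,y_j)\) with
\(\sigma_{e_j}=Y\uh j\), and a \emph{horizon} \(V_j\). The levels and
horizons increase strictly from \(e_0=V_0=0\). Each block lies above the
earlier ones, and no rule \(\pi_i\) with \(i\le j\) can reach a block
after the \(j\)th within \(V_j\) queries. Write \(r_j=n_{e_j}\). For
\(i\le j\) we consider four sets of infinite transcripts of \(\pi_i\).
\begin{itemize}
\item \(F_{ij}\): after \(V_j\) queries, at most \(b_{e_j-1}\) positions
of \(G_j\) are unread.
\item \(D_{ij}\): block \(j\) is exposed at some time.
\item \(M_{ij}\): block \(j\) is exposed after \(V_j\) queries, but more
than \(b_{e_j-1}\) of its positions are then unread.
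\item \(S_{ij}\): the first \(V_j\) answers \(v\) satisfy
\(I_{\pi_i}(v)\subseteq E_j\). We then say that block \(j\) is
\emph{settled}.
\end{itemize}
Let \(\widehat M_{ij}\) be the set of inputs whose transcript under
\(\pi_i\) lies in \(M_{ij}\). We measure the capital of strategy \(i\) on
the transcripts that settle the blocks from \(i\) to \(j\) by
\[
 x_{ij}=2^{r_i+\cdots+r_j}\,\nu_i(S_{ii}\cap\cdots\cap S_{ij}),
 \qquad x_{i,i-1}=1 .
\]
The number \(\delta_j=2^{-2j-4}/\Lambda_j\) depends only on the earlier
stages. We will ensure that
\begin{align}
 \sum_{i\le j}\kappa(H_i\setminus F_{ij})<\delta_j,\qquad
 \sum_{i\le j}\kappa(D_{ij}\setminus H_i)&<\delta_j,
 \label{eq:sides}\\
 \sum_{i\le j}\lambda(\widehat M_{ij}\mid E_j)&\le2^{-j}/\Lambda_j,
 \label{eq:middle}\\
 \sum_{i\le j}2^{-i}x_{ij}&\le2-2^{1-j}.
 \label{eq:potential}
\end{align}
The last condition holds for \(j=0\), when both sides vanish. The
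procedures used within a stage may contain any finite amount of
information, including \(Y\uh j\), the earlier choices, and programs for
the first \(j\) strategies. No uniformity in \(j\) is needed.

\paragraph{Level, block and horizon.}
Choose \(z\) above the earlier blocks and above the finitely many
positions that the rules \(\pi_i\), \(i<j\), can query within \(V_{j-1}\)
steps. Let \(e(m)\) be the least \(e>\max(m,z,e_{j-1})\) with
\(\sigma_e=Y\uh j\). Apply Lemma~\ref{lem:intervals} with
\[
 \delta=2^{-j}\delta_j,\qquad f(m)=z+b_{e(m)} .
\]
Each enumerated triple \((m,T,V)\) gives a \emph{candidate}
\[
 e_j=e(m),\qquad G_j=[z,T),\qquad V_j=\max(V,V_{j-1}+1).
\]
We have \(|G_j|\ge b_{e_j}\), \(z\le e_j\), and \(C(T)\le m\le e_j\). Any
\(h\)-compressible digit of length \(n_{e_j}\) therefore completes the
candidate to an admissible constraint.

If \((i,Z)\in R_V(m,T)\), then \(Z\in F_{ij}\), because
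\(m\le b_{e_j-1}\). If \(Z\in D_{ij}\), then at some time fewer than
\(z+b_{e_j}\) positions below \(T\) are unread, so
\((i,Z)\in R(f(m),T)\). Each index \(i\le j\) has \(\mu\)-weight at least
\(2^{-j}\). The two bounds of Lemma~\ref{lem:intervals} thus give
\eqref{eq:sides} for every candidate. Since
\(M_{ij}\subseteq D_{ij}\setminus F_{ij}
\subseteq(D_{ij}\setminus H_i)\cup(H_i\setminus F_{ij})\), we also have
\begin{equation}
 \sum_{i\le j}\lambda(\widehat M_{ij})
 =\sum_{i\le j}\kappa(M_{ij})<2\delta_j .
 \label{eq:middle-fair}
\end{equation}

\paragraph{Acceptable digits.}
Fix a candidate and put \(n=n_{e_j}\). Write \(E_j(y)\), \(S_{ij}(y)\) and
\(x_{ij}(y)\) for the objects obtained from the choice \(y_j=y\). Call
\(y\in\{0,1\}^n\) \emph{acceptable} if this choice satisfies
\eqref{eq:middle} and \eqref{eq:potential}.

For fixed \(i\), the sets \(S_{ij}(y)\) are pairwise disjoint, since a
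nonempty set \(I_{\pi_i}(v)\) lies in at most one \(E_j(y)\). Therefore
\(2^{-n}\sum_yx_{ij}(y)\le x_{i,j-1}\). Using \eqref{eq:potential} for the
preceding stage, the average over \(y\) of the left side of
\eqref{eq:potential} is at most
\[
 (2-2^{2-j})+2^{-j}=t-2^{-j},\qquad\text{where }t=2-2^{1-j}.
\]
By Markov's inequality, the fraction of digits that satisfy
\eqref{eq:potential} is at least \(2^{-j}/t\ge2^{-j-1}\).

The sets \(E_j(y)\) partition the input space, and each has measure at
least \(2^{-n-1}\). The average over \(y\) of
\(\lambda(\widehat M_{ij}\mid E_j(y))\) is thus at most
\(2\lambda(\widehat M_{ij})\). By \eqref{eq:middle-fair} and Markov's
inequality, the fraction of digits that violate \eqref{eq:middle} is at
most \(4\delta_j\cdot2^j\Lambda_j=2^{-j-2}\). At least \(2^{-j-2}\cdot2^n\)
digits are therefore acceptable.

\paragraph{A compressible digit.}
Conditions \eqref{eq:middle} and \eqref{eq:potential} involve only the
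first \(V_j\) steps of the first \(j\) strategies. Both sides of each
condition are rationals that \(A\) computes exactly from the candidate and
\(y\). Hence \(A\) computes the list of acceptable digits uniformly in the
candidate. It also enumerates candidates of arbitrarily high level, so it
computes a sequence of such lists with strictly increasing lengths and
densities at least \(2^{-j-2}\).

If every digit in these lists were \(h\)-complex, the lists would form an
\(A\)-computable dense family of \(h\)-complex strings, contrary to the
hypothesis. Some candidate therefore has an acceptable \(h\)-compressible
digit. We adopt that candidate and take this digit as \(y_j\). The
constraint is admissible and satisfies
\eqref{eq:sides}--\eqref{eq:potential}, which completes stage \(j\).

\section{Bounded capital and proof of the theorem}
\label{sec:capital}

Let \(\rho\) be the product measure of the chosen constraints. By
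Lemma~\ref{lem:decode} and the paragraph after it, \(\rho\)-almost every
sequence computes \(Y\). Fix an index \(i\), and let \(\rho_i\) be the law
of the transcript of \(\pi_i\) when the input has law \(\rho\). We show
that strategy \(i\) succeeds with probability at most \(6\cdot2^{-i}\).

\paragraph{Two kinds of transcripts.}
Let \(j\ge i\). The event \(\widehat M_{ij}\) depends on no position in a
block after the \(j\)th, so \eqref{eq:middle} gives
\[
 \rho(\widehat M_{ij})
 =\lambda(\widehat M_{ij}\mid E_1\cap\cdots\cap E_j)
 \le\Lambda_j\,\lambda(\widehat M_{ij}\mid E_j)\le2^{-j}.
\]
If block \(j\) is exposed at time \(V_j\) and the transcript is outside
\(M_{ij}\), then at most \(b_{e_j-1}\) positions of the block are unread.
If the input is also stable for the \(j\)th constraint, the block is
settled. Lemma~\ref{lem:threshold}(b) and \(r_j\ge j\) now give
\begin{equation}
 \rho_i(\text{block \(j\) is neither settled nor hidden at time }V_j)
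 \le2\cdot2^{-j}.
 \label{eq:neither}
\end{equation}

Let \(B_{ij}\) be the event that block \(j\) is hidden at time \(V_j\) and
some block \(k\ge j\) is exposed later. As in~\cite[Section~6]{LM}, we stop
just before the first such exposure. No block after the \(j\)th has been
queried by time \(V_j\). Thus \(B_{ij}\) is the disjoint union of the
cylinders \([v]\) such that \(|v|\ge V_j\), all blocks \(k\ge j\) are
hidden at \(v\), and the query \(\pi_i(v)\) exposes one of them. Summing
\eqref{eq:hidden} over these cylinders gives
\(\rho_i(B_{ij})\le2\Lambda_j\kappa(B_{ij})\). A transcript in \(B_{ij}\)
is outside \(F_{ij}\) and inside some \(D_{ik}\) with \(k\ge j\), so
\[
 B_{ij}\subseteq(H_i\setminus F_{ij})\cup
   \bigcup_{k\ge j}(D_{ik}\setminus H_i).
\]
For \(k\ge j\) we have \(\Lambda_j\delta_k\le2^{-2k-4}\). Hence
\eqref{eq:sides} yields
\begin{equation}
 \rho_i(B_{ij})\le2\Lambda_j\Bigl(\delta_j+\sum_{k\ge j}\delta_k\Bigr)
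 \le2^{-j}.
 \label{eq:late}
\end{equation}

Put \(S_i=\bigcap_{j\ge i}S_{ij}\), and let \(N_{ij}\) be the event that
all blocks \(k\ge j\) stay hidden forever. Suppose that a transcript
avoids the events in \eqref{eq:neither} and \eqref{eq:late} for every
\(j\ge i\). If it is not in \(S_i\), then some block \(j\ge i\) is hidden
at time \(V_j\), and the transcript lies in \(N_{ij}\). Summing the two
bounds over \(j\ge i\) gives
\begin{equation}
 \rho_i\Bigl(S_i\cup\bigcup_{j\ge i}N_{ij}\Bigr)\ge1-6\cdot2^{-i}.
 \label{eq:dichotomy}
\end{equation}

\paragraph{Capital when the blocks stay hidden.}
Fix \(j\ge i\) and \(c>0\). For each transcript in \(N_{ij}\) along which
\(d_i\) reaches \(c\), take its shortest prefix \(v\) with
\(d_i(v)\ge c\). The resulting cylinders are disjoint, and
\eqref{eq:hidden} applies to each. Their total \(\rho_i\)-measure is at
most
\[
 2\Lambda_j\sum_v2^{-|v|}\le\frac{2\Lambda_j}{c}\sum_v\nu_i([v])
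 \le\frac{2\Lambda_j}{c}.
\]
Letting \(c\to\infty\) shows that \(d_i\) is bounded along
\(\rho_i\)-almost every transcript in \(N_{ij}\).

\paragraph{Capital when the blocks are settled.}
Let \(j\ge i\) and \(|v|=V_j\). All blocks after the \(j\)th are hidden at
\(v\). By \eqref{eq:hidden}, Lemma~\ref{lem:threshold}(a) and
\eqref{eq:product},
\[
 \rho_i([v])\le2\Lambda_{j+1}2^{-|v|}
 \le4\cdot2^{r_1+\cdots+r_j}\,2^{-|v|}.
\]
The set \(S_{ii}\cap\cdots\cap S_{ij}\) contains \(S_i\) and is a union of
cylinders of length \(V_j\). Multiply by \(d_i(v)\) and sum over these
cylinders. Since \(x_{ij}\le2^{i+1}\) by \eqref{eq:potential}, we obtain
\[
 \int_{S_i}d_i(Z\uh V_j)\,d\rho_i(Z)
 \le4\cdot2^{r_1+\cdots+r_{i-1}}\,x_{ij}
 \le2^{r_1+\cdots+r_{i-1}+i+3}.
\]
The bound does not depend on \(j\). By Fatou's lemma,
\(\liminf_jd_i(Z\uh V_j)\) is finite for \(\rho_i\)-almost every
\(Z\in S_i\). The strategy is regular and \(V_j\to\infty\), so its capital
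is bounded along each such \(Z\).

\paragraph{Conclusion.}
By \eqref{eq:dichotomy} and the two capital estimates, strategy \(i\)
succeeds with \(\rho\)-probability at most \(6\cdot2^{-i}\). Every regular
\(A\)-computable strategy has arbitrarily large indices, so it succeeds
with probability zero. There are countably many such strategies. Thus
\(\rho\)-almost every sequence is Kolmogorov--Loveland random relative to
\(A\) and computes \(Y\). The choice \(Y=A\) shows that \(A\) is a base,
and Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:bases}]
Theorem~\ref{thm:main} and Lemma~\ref{lem:oracles} give~(a), and show that
every Martin-L\"of random set not computing \(\emptyset'\) is a base. By
Arslanov's completeness criterion, a c.e.\ set that computes a DNC
function computes \(\emptyset'\) (see~\cite{DH}). Hence~(a) applies to
every c.e.\ set that does not compute \(\emptyset'\).

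Conversely, a set that computes \(\emptyset'\) has PA degree, so it is not
a base for computable randomness~\cite{HNS}. Kolmogorov--Loveland
randomness implies computable randomness relative to any oracle, so such a
set is not a base for Kolmogorov--Loveland randomness either. This
proves~(b) and~(c). The sets that compute \(\emptyset'\) form a null
class, and the \(1\)-generic sets form a comeager class none of whose
members computes a DNC function (see~\cite{DH}). Part~(d) therefore
follows from~(c) and~(a).
\end{proof}

\paragraph{Remark.}
The bases for Kolmogorov--Loveland randomness are closed downward under
Turing reducibility. Unlike the \(K\)-trivial sets, they are not closed
under joins. By the Sacks splitting theorem, \(\emptyset'\) is Turing
equivalent to the join of two incomplete c.e.\ sets, and both are bases by
Corollary~\ref{cor:bases}(b). Note also that the sequences we construct
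lie in infinitely many of the sets \(U_e\), so they are not Martin-L\"of
random even without an oracle. For computable \(A\) this recovers the
separation of Liu and Meng~\cite{LM}.

\section*{Use of generative AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
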